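\documentclass[12pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Batyrev's Calabi--Yau criterion]{A short proof of Batyrev's Calabi--Yau criterion and of his formula for the stringy Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}

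\begin{abstract}
We give a short proof of a theorem of Batyrev: a nondegenerate hypersurface in a torus has a Calabi--Yau model exactly when the Fine interior of its Newton polytope is one lattice point, and the stringy Euler number of the model is then an alternating sum of products of volumes. Both directions of the criterion come from the Poincar\'e residue sequence, without Mori theory or inversion of adjunction. An example shows that the usual terminal model need not be $\Q$-factorial. We obtain a $\Q$-factorial one by an explicit blow-up.
\end{abstract}

\maketitle

\section{Introduction}

Reflexive polytopes are a basic source of Calabi--Yau varieties. If a nondegenerate hypersurface $Z\subset\T_d:=(\C^*)^d$, $d\geq2$, has a reflexive Newton polytope $\Delta$, then its closure in the toric variety of $\Delta$ is Calabi--Yau \cite{Bat94}. The stringy Euler number of this closure can be read off from the faces of $\Delta$ and of the polar polytope $\Delta^*$ \cite{BD96}.

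In \cite{Bat17} Batyrev treated arbitrary $d$-dimensional Newton polytopes. His main result has two parts. The first is a criterion \cite[Theorems 2.23, 2.26]{Bat17}: \emph{$Z$ is birational to a Calabi--Yau variety $X$ if and only if the Fine interior $\Delta^{FI}$ is a single lattice point, and then $X$ can be chosen $\Q$-factorial and terminal.} The second part \cite[Theorems 4.10, 4.11]{Bat17} computes the stringy function $E_{\rm str}(X;u,1)$ when $\Delta^{FI}=\{0\}$, and gives
\begin{equation}\label{euler}
e_{\rm str}(X)=\sum_{\substack{\Theta\preceq\Delta\\ \dim\Theta\geq1}}(-1)^{\dim\Theta-1}\Vol(\Theta)\cdot\Vol(\sigma^\Theta\cap\Delta^*).
\end{equation}
Here $\sigma^\Theta$ is the normal cone of the face $\Theta$, and $\Vol$ is the normalized lattice volume. We prove both parts, for every nondegenerate $Z$.

The criterion is deduced in \cite{Bat17} from Ishii's theory of minimal models of toric hypersurfaces \cite{Ish99}, toric Zariski decompositions and inversion of adjunction \cite{Amb03}. For general coefficients, the sufficiency had been proved by Artebani, Comparin and Guilbot \cite{ACG16}. They check normality and well-formedness in Cox coordinates and then compare the discrepancies of the hypersurface with those of the ambient pair. Another route goes through the canonical models of \cite{Bat23}. There one constructs an ambient toric variety from a Minkowski sum, studies its orbits of codimension two to obtain normality and adjunction, and then computes the Kodaira dimension or, following Giesler \cite{Gie21}, the plurigenera.

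In Section 2 we replace these steps by two applications of the residue sequence on a smooth toric compactification. Its global sections show that the condition on $\Delta^{FI}$ is necessary, before any minimal model is constructed. Its direct image gives at once the normality of $X$, the triviality of $K_X$, the discrepancies and the vanishing of cohomology. The main input is the Grauert--Riemenschneider theorem. The link between the Fine interior and pluricanonical forms is due to Fine and Reid \cite[Appendix to \S4]{Rei87}. The direct image argument is modelled on the proof of the Koll\'ar--Shokurov connectedness theorem \cite[\S5.4]{KM98}.

Section 3 concerns only $\Q$-factoriality. In \cite{Bat17} this property is inferred from the $\Q$-factoriality of the ambient toric variety, but Example \ref{quintic} shows that the inference can fail. One can close the gap by quoting \cite[Corollary 1.4.3]{BCHM10}, and a reader content with that may skip the section. We give an explicit blow-up instead, so that no part of the proof depends on the Minimal Model Program.

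In Section 4 we compute the stringy invariants. The stratification is the one used in \cite{Bat17}. However, we obtain \eqref{euler} by simply adding volumes of simplices, without generating functions or limits, much as Denef and Loeser do for topological zeta functions \cite{DL92}. A short further argument gives the stringy $E$-function in two variables.

\section{Calabi--Yau compactifications}

Let $M\cong\Z^d$, $d\geq2$, be the character lattice of $\T_d$, let $N$ be the dual lattice, and let $\Delta\subset M_\R$ be a $d$-dimensional lattice polytope. We use the basic theory of toric varieties as in \cite{CLS11}. The relative interior of a cone $\sigma$ is denoted by $\sigma^\circ$.

\begin{definition}
For $y\in N_\R$ put $h(y):=-\min_{x\in\Delta}\langle x,y\rangle$. The \emph{normal cone} of a face $\Theta\preceq\Delta$ is
\[ \sigma^\Theta:=\{y\in N_\R : \langle x,y\rangle+h(y)=0\ \ \forall x\in\Theta\}, \]
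and the \emph{Fine interior} of $\Delta$ is
\[ \Delta^{FI}:=\{x\in M_\R : \langle x,n\rangle+h(n)\geq1\ \ \forall n\in N\setminus\{0\}\}. \]
If $0$ is interior to $\Delta$, the \emph{polar polytope} is $\Delta^*:=\{y : h(y)\leq1\}$.
\end{definition}

\begin{definition}
A Laurent polynomial $f=\sum c_mx^m$ with Newton polytope $\Delta$ is \emph{nondegenerate} if, for each face $\Theta\preceq\Delta$, the polynomial $f_\Theta:=\sum_{m\in\Theta}c_mx^m$ and its differential have no common zero in $\T_d$. After division by a monomial, $f_\Theta$ defines a hypersurface $Z_\Theta$ in a torus of dimension $\dim\Theta$. It is empty if $\Theta$ is a vertex.
\end{definition}

We fix such an $f$ and put $Z:=Z_\Delta$. Multiplying $f$ by a monomial translates $\Delta$ and $\Delta^{FI}$ and does not change $Z$.

\begin{definition}
A \emph{Calabi--Yau variety} is a normal irreducible projective variety $X$ with canonical singularities such that $K_X\sim0$ and $H^i(X,\OO_X)=0$ for $0<i<\dim X$.
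\end{definition}

Canonical singularities are rational \cite[Theorem 5.22]{KM98}. Hence Calabi--Yau varieties are Gorenstein, and the numbers $h^i(\OO_X)$, like the plurigenera, are birational invariants of projective varieties with canonical singularities.

Choose a regular projective fan $\widehat\Sigma$ refining the normal fan of $\Delta$, so that $h$ is linear on its cones. Let $W$ be its toric variety, with orbits $O_\sigma$, primitive ray generators $n_1,\dots,n_s$ and invariant divisors $W_1,\dots,W_s$. Let $Y\subset W$ be the closure of $Z$, and put
\[ \Omega:=\frac1f\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d},\qquad a_i:=h(n_i)-1,\qquad A:=\sum_{i=1}^s a_iW_i . \]
The following facts are classical (see \cite{Kho78,Rei87}).

\begin{prop}\label{basic}
{\rm(i)} $Y$ is smooth and transversal to all orbits. If $\sigma\in\widehat\Sigma$ and $\sigma^\circ\subseteq(\sigma^\Theta)^\circ$, then
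\[ Y\cap O_\sigma\cong Z_\Theta\times(\C^*)^{\dim\sigma^\Theta-\dim\sigma}. \]

{\rm(ii)} $\dv\Omega=A-Y$, and the residue $\omega$ of $\Omega$ on $Y$ has divisor $A|_Y$.

{\rm(iii)} $\Delta^{FI}=\{x\in M_\R:\langle x,n_i\rangle+a_i\geq0,\ 1\leq i\leq s\}$.
\end{prop}

\begin{proof}
The chart of a maximal cone, say with generators $n_1,\dots,n_d$, has coordinates $t_i$ such that $x^m=\prod t_i^{\langle m,n_i\rangle}$. In this chart $Y$ is defined by the polynomial $g:=f\prod t_i^{h(n_i)}$, and
\[ \Omega=\pm\, g^{-1}\,t_1^{a_1}\cdots t_d^{a_d}\,dt_1\wedge\dots\wedge dt_d . \]
Setting $t_i=0$ for all $n_i\in\sigma$ leaves exactly the terms of $g$ coming from $\Theta$. This gives (i) and (ii). Every nonzero $n\in N$ is a sum of generators of one cone, and $\langle x,\cdot\rangle+h$ is linear on that cone. This gives (iii).
\end{proof}

By (ii), $\omega_W\cong\OO_W(A-Y)$ and $\omega_Y\cong\OO_Y(A)$. So the residue sequence takes the form
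\begin{equation}\label{res}
0\longrightarrow\omega_W\longrightarrow\OO_W(A)\longrightarrow\OO_Y(A)\longrightarrow0 .
\end{equation}
The structure sheaf of a complete toric variety has no higher cohomology. By Serre duality,
\begin{equation}\label{van}
H^i(W,\omega_W)=0\qquad(i<d).
\end{equation}

\begin{theorem}\label{nec}
If $Z$ is birational to a Calabi--Yau variety, then $\Delta^{FI}$ is a single lattice point.
\end{theorem}

\begin{proof}
All plurigenera of $Y$ equal $1$. By \eqref{res} and \eqref{van}, $H^0(W,\OO_W(A))\neq0$. By \ref{basic}(iii), this space is spanned by the monomials $x^m$ with $m\in\Delta^{FI}\cap M$. After a lattice translation we may therefore assume $0\in\Delta^{FI}$.

Let $m/k\in\Delta^{FI}$, where $m\in M$ and $k\geq1$. The pluricanonical form $x^m\omega^{\otimes k}$ has divisor $\sum(\langle m,n_i\rangle+ka_i)W_i|_Y\geq0$. So it is regular, as is $\omega^{\otimes k}$. The two forms are proportional, which means that $f$ divides $x^m-c$ for some $c\in\C^*$. If $m\neq0$, then $\Delta$ is a Minkowski summand of a segment, contrary to $d\geq2$. Thus $0$ is the only rational point of the rational polytope $\Delta^{FI}$, and $\Delta^{FI}=\{0\}$.
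\end{proof}

Assume now that $\Delta^{FI}=\{0\}$. Then $h(n)\geq1$ for all nonzero $n\in N$, so $A\geq0$. As $h$ is linear on the cones of $\widehat\Sigma$, we have
\[ S:=\{n\in N:h(n)=1\}=\{n_i:a_i=0\}. \]
If $\langle x,n\rangle\geq0$ for all $n\in S$, then \ref{basic}(iii) gives $\varepsilon x\in\Delta^{FI}$ for small $\varepsilon>0$, whence $x=0$. Therefore $0$ is interior to $\Conv(S)$. The cones over the proper faces of $\Conv(S)$ form the normal fan of the \emph{canonical hull} $\Delta^{can}:=\Conv(S)^*$. They define a toric $\Q$-Fano variety $\PP_{\Delta^{can}}$.

\begin{theorem}\label{suff}
Let $\Delta^{FI}=\{0\}$. Let $V$ be a projective toric variety whose fan $\Sigma$ has all its ray generators in $S$, for instance $V=\PP_{\Delta^{can}}$. Then the closure $X$ of $Z$ in $V$ is an anticanonical divisor and a Calabi--Yau variety. If $\widehat\Sigma$ is chosen to refine $\Sigma$ as well, then $\rho:W\to V$ restricts to a resolution $Y\to X$ with
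\begin{equation}\label{discr}
K_Y=\rho^*K_X+\sum_{i=1}^s\bigl(h(n_i)-1\bigr)\,W_i|_Y .
\end{equation}
If every element of $S$ generates a ray of $\Sigma$, then $X$ is terminal.
\end{theorem}

\begin{proof}
The effective divisor $A$ is $\rho$-exceptional, because $h=1$ on the ray generators of $\Sigma$. Hence $K_V\sim\rho_*(A-Y)=-X$ and $\rho_*\OO_W(A)=\OO_V$.

The Grauert--Riemenschneider theorem states that $R^i\rho_*\omega_W=0$ for $i>0$ whenever $\rho$ is a birational morphism of projective varieties and $W$ is smooth \cite[Corollary 2.68]{KM98}. So the direct image of \eqref{res} is an exact sequence
\begin{equation}\label{push}
0\longrightarrow\rho_*\omega_W\longrightarrow\OO_V\longrightarrow\rho_*\OO_Y(A)\longrightarrow0 .
\end{equation}
The surjection is restriction of functions, so it factors through the inclusions $\OO_X\subseteq\rho_*\OO_Y\subseteq\rho_*\OO_Y(A)$. Consequently
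\[ \OO_X=\rho_*\OO_Y=\rho_*\OO_Y(A). \]
The first equality shows that $X$ is normal. Then $Y\to X$ is an isomorphism outside a subset of codimension $\geq2$ in $X$, and the second equality shows that $A|_Y$ is zero there. Thus $\omega$ has divisor $0$ on $X$ and divisor $A|_Y\geq0$ on $Y$. This proves that $K_X\sim0$, that \eqref{discr} holds, and that $X$ has canonical singularities.

Moreover, $H^i(V,\rho_*\omega_W)=H^i(W,\omega_W)$. So \eqref{van} and \eqref{push} give $H^i(X,\OO_X)=H^i(V,\OO_V)$ for $i\leq d-2$. Hence $X$ is connected and is a Calabi--Yau variety.

Finally, suppose that all elements of $S$ generate rays of $\Sigma$. If $a_i=0$, then $\rho$ is an isomorphism near the open orbit of $W_i$. By transversality this orbit meets every component of $W_i\cap Y$. So every exceptional divisor of $Y\to X$ has a positive coefficient in \eqref{discr}, and $X$ is terminal.
\end{proof}

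Star subdivisions of the fan of $\PP_{\Delta^{can}}$ produce a projective simplicial fan whose set of ray generators is $S$ \cite[\S11.1]{CLS11}. We have proved:

\begin{cor}\label{crit}
$Z$ is birational to a Calabi--Yau variety if and only if $\Delta^{FI}$ is a single lattice point. In this case the Calabi--Yau variety can be chosen terminal.
\end{cor}

\begin{remark}
Every minimal model of such a $Z$, that is, every terminal projective model with semiample canonical class, is then Calabi--Yau. Indeed, its plurigenera equal $1$, so it has an effective canonical divisor no multiple of which moves. By semiampleness this divisor is zero.
\end{remark}

\section{$\Q$-factorial minimal models}

Let $\Delta^{FI}=\{0\}$, let $\Sigma$ be a projective simplicial fan with set of ray generators $S$, and let $X\subset V$ be the terminal model of Theorem \ref{suff}. Although $V$ is $\Q$-factorial, $X$ need not be.

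\begin{example}\label{quintic}
Take $f=(1+x_1^5+x_2^5+x_3^4+x_4^4)/(x_1x_2x_3x_4)$. The closure of $Z$ in $\PP^4$ is the quintic
\[ z_0(z_0^4+z_3^4+z_4^4)+z_1^5+z_2^5=0 . \]
Represent the points of $N=\Z^5/\Z(1,\dots,1)$ by vectors $w$ with $\min_i w_i=0$. Then
\[ h(w)=w_0+\dots+w_4-\min(5w_0,\,5w_1,\,5w_2,\,w_0+4w_3,\,w_0+4w_4). \]
The last minimum is at most $w_0$, and if it is positive, then $h(w)\geq w_1+w_2\geq2$. It follows that $\Delta^{FI}=\{0\}$ and that $S$ consists of the five unit vectors. So necessarily $V=\PP^4$, and $X$ is the quintic above.

Let $\zeta$ be a primitive fifth root of unity. The surfaces $\{z_0=z_1+z_2=0\}$ and $\{z_0^4+z_3^4+z_4^4=z_1+\zeta z_2=0\}$ lie on $X$ and meet in exactly four points. Hence neither is $\Q$-Cartier.
\end{example}

Let $z_n$ $(n\in S)$ be the homogeneous coordinates of $V$, and put $V_n:=\{z_n=0\}$. The equation of $X$ is
\[ F=\sum_m c_m\prod_{n\in S}z_n^{\langle m,n\rangle+1}. \]
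The terms not divisible by $z_n$ are those from the face $\Theta_n:=\{x\in\Delta:\langle x,n\rangle=-1\}$.

\begin{prop}\label{mult}
Let $I$ be the ideal generated by $r\geq2$ distinct coordinates with a common zero on $V$. Then $F\notin I^{r-1}$.
\end{prop}

\begin{proof}
The corresponding $r$ elements of $S$ span a cone of $\Sigma$. Their sum $n$ lies on no ray of $\Sigma$, so $h(n)\geq2$. Hence $\langle m,n\rangle\leq-2$ for some vertex $m$ of $\Delta$. The term of $F$ belonging to $m$ has degree at most $r-2$ in the given coordinates.
\end{proof}

\begin{prop}\label{class}
If $d\geq4$, then ${\rm Cl}(X)\otimes\Q$ is spanned by the components of the divisors $X\cap V_n$. Such a divisor has at most one component unless $\Theta_n$ is an edge.
\end{prop}

\begin{proof}
We use the Lefschetz theorem for nondegenerate hypersurfaces \cite[\S3]{DKh86}: if $\dim\Theta=k$, then $H^i(\T_k,\Q)\to H^i(Z_\Theta,\Q)$ is bijective for $i<k-1$. For $i=1,2$ it shows that $H^i(Z,\Q)$ is pure of weight $2i$, so the restriction $H^i(Y,\Q)\to H^i(Z,\Q)$ is zero. Hence $H^1(Y,\Q)=0$, and the components of $Y\setminus Z$ span $H^2(Y,\Q)$. They therefore span ${\rm Pic}(Y)\otimes\Q$, which maps onto ${\rm Cl}(X)\otimes\Q$.

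By \ref{mult} with $r=2$, $X$ contains no orbit of codimension $2$. So the part of $X\cap V_n$ in the open orbit of $V_n$ is dense. This part is the product of $Z_{\Theta_n}$ and a torus. It is empty if $\dim\Theta_n=0$, and smooth and connected if $\dim\Theta_n\geq2$.
\end{proof}

Let $e$ be an edge of the form $\Theta_n$, of lattice length $l$, and let $z_1,\dots,z_k$ be the coordinates $z_n$ with $\Theta_n=e$. Up to a monomial, $f_e$ is a polynomial in one variable with distinct nonzero roots $\gamma_1,\dots,\gamma_l$. Therefore
\begin{equation}\label{edge}
F=z_1\cdots z_k\,G-\mu\,y_1\cdots y_l,\qquad y_j:=P-\gamma_jQ,
\end{equation}
where $P,Q$ are coprime monomials, $\mu$ is a nonzero constant times a monomial, and none of these three involves $z_1,\dots,z_k$. The divisor $X\cap\{z_i=0\}$ has $l$ components $C_{i1},\dots,C_{il}$. Among $z_1,\dots,z_k,y_1,\dots,y_l$, exactly $z_i$ and $y_j$ vanish identically on $C_{ij}$.

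Fix $\nu>0$ such that $\nu D$ is Cartier for every Weil divisor $D$ on $V$. The $\nu$-th power of a homogeneous polynomial is then a section of a line bundle, which we regard locally as a function. Define the ideal sheaves
\[ J^e_{ij}:=\bigl((z_1\cdots z_i)^\nu,\ (y_1\cdots y_j)^\nu\bigr)\subseteq\OO_X\qquad(1\leq i\leq k,\ 1\leq j\leq l). \]
This choice imitates the staircase triangulation of a product of two simplices.

\begin{theorem}\label{qfact}
The normalized blow-up $\pi:X'\to X$ of the product of all $J^e_{ij}$ contracts no divisor, and $X'$ is a $\Q$-factorial terminal Calabi--Yau variety.
\end{theorem}

\begin{proof}
Fix $p\in X$. Call an edge $e$ \emph{active} if some $z_i$ and at least two of the $y_j$ vanish at $p$. In that case $l\geq2$, and $P$, $Q$ and all $y_j$ vanish at $p$. Whenever some $z_i$ vanishes at $p$, we have $\mu(p)\neq0$, by \ref{mult} with $r=2$. So \eqref{edge} shows that the ideals $J^e_{ij}$ of an inactive edge are principal at $p$.

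\emph{At most one edge is active.} Suppose that $e\neq e'$ are active, and let $z,z'$ be coordinates attached to them that vanish at $p$. Since $F\notin(z,z')$, the edges share a vertex, say the one with term $\mu P^l$. Choose a coordinate $w$ that divides this term and vanishes at $p$. The other vertex of $e$ is not on $e'$, so $z'$ divides $\mu Q^l$. As $\mu(p)\neq0$, we get $w\mid P$ and $z'\mid Q$. Hence the terms of $F$ from $e$ lie in $(w,z')^2$. By symmetry those from $e'$ lie in $(w,z)^2$. All other terms are divisible by $zz'$. Thus $F\in(z,z',w)^2$, contrary to \ref{mult}.

\emph{No divisor is contracted.} Let $\dim\pi^{-1}(p)=r\geq1$, and let $e$ be the active edge. Near $p$, the variety $X'$ is the normalized graph of the matrix of rational functions
\[ \varphi_{ij}=\Bigl(\frac{z_1\cdots z_i}{y_1\cdots y_j}\Bigr)^{\nu}, \]
in which we need only keep the rows with $z_i(p)=0$. The ratio of two entries in one row or column, taken in a suitable order, is regular and vanishes at $p$. So at any point of the fibre, each row and each column has at most one entry different from $0$ and $\infty$. On an $r$-dimensional component of the fibre at least $r$ entries are nonconstant, and they must lie in distinct rows and columns. By \eqref{edge} the last column is constant on the fibre, and so is the last row if $G(p)\neq0$. Hence $l\geq r+1$, and at least $r+1$ of the polynomials $z_1,\dots,z_k,G$ vanish at $p$.

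Choose $r+1$ of them, together with coordinates $w\mid P$ and $w'\mid Q$ vanishing at $p$. These $r+3$ polynomials cut out a subset of codimension $r+3$ in $V$. This is clear if $G$ was not chosen. If it was, let $I$ be the ideal of the other $r+2$. Then $G\notin I$, since otherwise $F\in I^{r+1}$, contrary to \ref{mult}. There are only finitely many such subsets. So the $r$-dimensional fibres fill a set of dimension at most $(d-r-3)+r=\dim X'-2$, and $\pi$ contracts no divisor. In particular $K_{X'}=\pi^*K_X$, and $X'$ is a terminal Calabi--Yau variety.

\emph{$X'$ is $\Q$-factorial.} If $d\leq3$, it is a terminal curve or surface, hence smooth. Let $d\geq4$. The invertible ideal $J^e_{ij}\OO_{X'}$ defines a Cartier divisor
\[ \sum_{i'\leq i,\ j'\leq j}b_{i'j'}\,C'_{i'j'}, \]
where $C'_{i'j'}$ is the strict transform of $C_{i'j'}$ and all $b_{i'j'}>0$. By induction on $i+j$, every $C'_{ij}$ is $\Q$-Cartier. The remaining generators in \ref{class} are rational multiples of pullbacks of the $\Q$-Cartier divisors $V_n$. Since ${\rm Cl}(X')={\rm Cl}(X)$, the proof is complete.
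\end{proof}

\section{The stringy invariants}

We write $E(\,\cdot\,;u,v)$ for the Hodge--Deligne polynomial. It is additive and multiplicative, $E(\C^*;u,v)=uv-1$, and its value at $u=v=1$ is the Euler number. The volume $\Vol$ of a polytope is taken in its affine span and is normalized so that unimodular simplices, including points, have volume $1$.

\begin{definition}
Let $X$ be a Calabi--Yau variety and $\rho:Y\to X$ a resolution. Let $D_1,\dots,D_s$ be smooth divisors with normal crossings that cover the exceptional locus, and let $\sum a_iD_i$ be the relative canonical divisor. For $J\subseteq\{1,\dots,s\}$ let $D_J^\circ$ be the set of points of $Y$ that lie on $D_j$ exactly for $j\in J$. One puts
\begin{align*}
E_{\rm str}(X;u,v)&:=\sum_JE(D_J^\circ;u,v)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1},\\
e_{\rm str}(X)&:=\sum_Je(D_J^\circ)\prod_{j\in J}\frac1{a_j+1}.
\end{align*}
\end{definition}

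These expressions do not depend on the choices \cite{Bat98}. They agree for birational Calabi--Yau varieties, because on a common resolution both relative canonical divisors equal the divisor of the holomorphic form of top degree. So if $\Delta^{FI}=\{0\}$, we may compute them for any Calabi--Yau model of $Z$ from \eqref{discr}. The strata are then the sets $Y\cap O_\sigma$, and $a_i+1=h(n_i)$.

As in \cite{Bat17}, we use the following classical formulas.

\begin{theorem}[{\cite{Kho78}, \cite[Remark 4.6]{DKh86}}]\label{dk}
If $\dim\Theta=k\geq1$, then $e(Z_\Theta)=(-1)^{k-1}\Vol(\Theta)$ and
\[ E(Z_\Theta;u,1)=\frac{(u-1)^k}{u}+\frac{(u-1)^{k+1}}{u}\sum_{j\geq0}|j\Theta\cap M|\,u^j . \]
\end{theorem}

\begin{theorem}
If $\Delta^{FI}=\{0\}$, then \eqref{euler} holds for every Calabi--Yau model $X$ of $Z$.
\end{theorem}

\begin{proof}
Fix a face $\Theta$ and consider the cones $\sigma\in\widehat\Sigma$ with $\sigma^\circ\subseteq(\sigma^\Theta)^\circ$. By \ref{basic}(i), $e(Y\cap O_\sigma)$ equals $e(Z_\Theta)$ if $\dim\sigma=\dim\sigma^\Theta$, and is zero otherwise. The weight of this stratum is
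\[ \prod_{n_i\in\sigma}\frac1{h(n_i)}=\Vol(\sigma\cap\Delta^*), \]
because $\sigma\cap\Delta^*$ is the simplex with vertices $0$ and $n_i/h(n_i)$. The simplices of full dimension subdivide $\sigma^\Theta\cap\Delta^*$. So $\Theta$ contributes $e(Z_\Theta)\Vol(\sigma^\Theta\cap\Delta^*)$, and \ref{dk} gives \eqref{euler}.
\end{proof}

For a rational cone $C\subseteq N_\R$ put $R(C,t):=\sum_{n\in C\cap N}t^{h(n)}$. The next formula, with $v=1$ and \ref{dk} substituted, is \cite[Theorem 4.10]{Bat17}. An equivalent form in two variables is stated in \cite[\S3]{Bat20}.

\begin{theorem}
If $\Delta^{FI}=\{0\}$, then the series $R(\sigma^\Theta,t)$ are rational functions, and every Calabi--Yau model $X$ of $Z$ satisfies
\[ E_{\rm str}(X;u,v)=\sum_{\substack{\Theta\preceq\Delta\\ \dim\Theta\geq1}}E(Z_\Theta;u,v)\,(1-uv)^{d-\dim\Theta}\,R(\sigma^\Theta,uv). \]
\end{theorem}

\begin{proof}
Put $t=uv$, $C=\sigma^\Theta$ and $c=\dim C=d-\dim\Theta$. For $\sigma\in\widehat\Sigma$ we have $R(\sigma,t)=\prod_{n_i\in\sigma}(1-t^{h(n_i)})^{-1}$. So by \ref{basic}(i) the face $\Theta$ contributes
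\[ E(Z_\Theta;u,v)\,(t-1)^c\sum_{\sigma^\circ\subseteq C^\circ}(-1)^{\dim\sigma}R(\sigma,t). \]
It remains to see that the last sum is $(-1)^cR(C,t)$. This follows from the Euler characteristic count that underlies Ehrhart--Stanley reciprocity. Let $n\in C\cap N$, and let $B$ be a small open ball around $n$. The open $c$-cell $B\cap C^\circ$ is the disjoint union of the open cells $B\cap\sigma^\circ$ with $n\in\sigma$ and $\sigma^\circ\subseteq C^\circ$. Taking Euler characteristics with compact supports, we see that $n$ is counted with total coefficient $(-1)^c$.
\end{proof}

\begin{example}
In Example \ref{quintic}, $\Delta$ is a translate of the simplex with vertices $0,5e_1,5e_2,4e_3,4e_4$. The faces through the first vertex contribute $1-(1-5)^2(1-4)^2=-143$ to \eqref{euler}. The other faces of dimensions $1$, $2$ and $3$ contribute $22$, $-9$ and $10$. Hence $e_{\rm str}(X)=-120$.

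This can be checked directly. The quintic has four singular points of type $xy=z^5+w^5$, each with Milnor number $16$, so its Euler number is $-200+64=-136$. The small resolution $X'$ replaces each of them by a chain of four rational curves, and $e(X')=-136+16=-120$.
\end{example}

\end{document}
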